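\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand*{\ptens}[1]{\mathop{\widehat\otimes}_{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Arens-Michael envelopes via formal exponentials]
{Arens-Michael envelopes of nilpotent Lie algebras via formal
exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Aristov on a
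finite-dimensional nilpotent complex Lie algebra $\mathfrak g$. The
first describes the Arens-Michael envelope of $U(\mathfrak g)$ as an
algebra of weighted power series. We obtain it by comparing
coefficients in two identities between formal exponentials, with no
use of Lie groups, length functions, holomorphic functions or
duality.

The second says that this envelope is a homological epimorphism. We
deduce it from the first by constructing a contracting homotopy of
the Koszul complex, one central element at a time.
\end{abstract}

\maketitle

\section{Introduction}

In Taylor's approach to functional calculus for non-commuting
operators \cite{T1,T2}, a finitely generated algebra plays the part
of the polynomials and its Arens-Michael envelope plays the part of
the entire functions. One then wants to know which power series
belong to the envelope and whether passing to it preserves
homological invariants.

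For the universal enveloping algebra $U(\fg)$ of a nilpotent Lie
algebra~$\fg$, both questions were settled by Aristov
in~\cite{Ar20}. The purpose of this note is to prove his two
theorems, in the same generality, by direct computation in $U(\fg)$.

\subsection*{Arens-Michael envelopes}
We work with unital algebras over $\CC$. By a \emph{$\ptn$-algebra}
we mean a complete Hausdorff locally convex algebra whose
multiplication is jointly continuous. It is an \emph{Arens-Michael
algebra} if its topology can be given by submultiplicative prenorms
(seminorms). The \emph{Arens-Michael envelope} $\widehat U(\fg)$ is
the completion of $U(\fg)$ with respect to all submultiplicative
prenorms. Every homomorphism from $U(\fg)$ to an Arens-Michael
algebra has a unique continuous extension to $\widehat U(\fg)$; see
\cite[Chap.~5]{He}.

Let $\fg$ be a finite-dimensional nilpotent complex Lie algebra.
Denote by $\mathscr F$ its lower central series,
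$$
\fg_1=\fg,\qquad \fg_{j+1}=[\fg,\fg_j],\qquad \fg_k\ne0=\fg_{k+1},
$$
and recall that $[\fg_i,\fg_j]\subset\fg_{i+j}$. Given a basis
$e_1,\dots,e_m$ of $\fg$, let $w_i$ be the largest $j$ with
$e_i\in\fg_j$. The basis is an \emph{$\mathscr F$-basis} if
$w_1\le\dots\le w_m$ and each $\fg_j$ is spanned by the $e_i$ with
$w_i\ge j$. For $\alpha\in\Z_+^m$ put
$$
e^\alpha=e_1^{\alpha_1}\cdots e_m^{\alpha_m},\qquad
\alpha!=\alpha_1!\cdots\alpha_m!,\qquad
w(\alpha)=w_1\alpha_1+\dots+w_m\alpha_m .
$$
By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the $e^\alpha$ form
a basis of $U(\fg)$. With the convention $0^0=1$, consider the
Fr\'echet space of formal series
$$
U(\fg)_{\mathscr M_1}=\Bigl\{a=\sum_\alpha c_\alpha e^\alpha:\
\|a\|_r=\sum_\alpha|c_\alpha|\,\alpha!\,
\frac{r^{w(\alpha)}}{w(\alpha)^{w(\alpha)}}<\infty
\ \text{ for all } r>0\Bigr\}.
$$
It is one of the completions of $U(\fg)$ studied by Goodman
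\cite{Go78,Go79}.

\begin{thm}[{Aristov \cite[Th.~1.1]{Ar20}}]\label{main1}
For every finite-dimensional nilpotent complex Lie algebra $\fg$ and
every $\mathscr F$-basis of $\fg$, the multiplication of $U(\fg)$
extends continuously to $U(\fg)_{\mathscr M_1}$ and makes it an
Arens-Michael algebra. The inclusion
$U(\fg)\to U(\fg)_{\mathscr M_1}$ is the Arens-Michael envelope of
$U(\fg)$.
\end{thm}

The proof in \cite{Ar20} takes place on the simply connected group
$G$ of~$\fg$. It replaces $U(\fg)$ by the algebra of analytic
functionals on $G$ and identifies the dual of the envelope with
Akbarov's space of holomorphic functions of exponential type
\cite{Ak}. That space is computed from two-sided estimates for the
word length on~$G$, and a duality theorem of Goodman \cite{Go79}
leads back to power series. The later descriptions for more general
groups \cite{Ar19,Ar22} also rest on asymptotics of length functions.

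Here the norms $\|\cdot\|_r$ are compared with the submultiplicative
prenorms directly (Theorem~\ref{compare}). For one inequality we
write $\exp(t^jx)$, where $x\in\fg_j$, as a finite product of series
$\exp(ty)$ with $y\in\fg$. For the other we differentiate
$\exp(t_1e_1)\cdots\exp(t_me_m)$. In both cases the estimate is read
off from the coefficients.

Both identities have classical origins. The first is a formal version
of the group commutator argument used for distance estimates in
\cite[\S\,IV.5]{VSC} and in the appendix of~\cite{Ar20}. The second
is the usual formula for invariant vector fields in canonical
coordinates of the second kind. Estimates in the PBW basis go back to
Goodman \cite{Go78}, who derived them by duality and Cauchy's
inequalities. Dosi \cite{Do09a} studied the problem of an absolute
basis in $\widehat U(\fg)$, and products with one linear factor are
used for other completions in~\cite{ESW}. The simplification offered
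here is that the two identities alone determine the envelope.

\subsection*{Homological epimorphisms}
A complex of complete locally convex spaces is \emph{admissible} if
it has a contracting homotopy consisting of continuous linear maps. A
homomorphism $A\to B$ of $\ptn$-algebras with dense range is a
\emph{homological epimorphism} if there is an admissible resolution
$0\leftarrow A\leftarrow L_\bullet$ by projective
$A$-$\ptn$-bimodules for which the induced complex
\begin{equation}\label{defhe}
0\leftarrow B\leftarrow B\ptens{A}L_0\ptens{A}B
\leftarrow B\ptens{A}L_1\ptens{A}B\leftarrow\cdots
\end{equation}
is admissible; see \cite{T2} and \cite[Rem.~6.4]{Pi08}. (In
\cite{Ar20} the first term is written as $B\ptens{A}B$, which equals
$B$ when the range is dense.) We regard $U(\fg)$ as a $\ptn$-algebra
with the strongest locally convex topology.

That $U(\fg)\to\widehat U(\fg)$ is a homological epimorphism was
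shown by Taylor for abelian $\fg$ \cite{T2}, by Dosiev for two-step
nilpotent algebras \cite{Do03} and for nilpotent algebras of normal
growth \cite{Do09b}, and by Pirkovskii for positively graded algebras
\cite{Pi06}. The general nilpotent case is the second result that we
reprove.

\begin{thm}[{Aristov \cite[Th.~1.2]{Ar20}}]\label{main2}
If a finite-dimensional complex Lie algebra $\fg$ is nilpotent, then
$U(\fg)\to\widehat U(\fg)$ is a homological epimorphism.
\end{thm}

In \cite{Ar20} this is obtained by combining Theorem~\ref{main1} with
\cite[Th.~7.3]{Pi06}, whose proof goes through the de Rham complex of
the dual algebra. Aristov later extended the result to solvable
algebras \cite{Ar24}, using analytic smash products and relative
homological epimorphisms. We need none of these results. From
\cite{Pi06} we borrow the reduction to the Koszul complex, and we
include its proof. We then contract this complex by means of a left
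inverse of multiplication by a central element. The idea of using
left inverses in this problem appears in~\cite{Do09b}.

Section~\ref{s:prelim} fixes a convenient system of norms and gives
the reduction to the Koszul complex. Section~\ref{s:growth} contains
the two estimates. The main theorems are proved in
Section~\ref{s:proofs}, which ends with a bound for powers in Banach
algebras. The only outside facts that we use are the PBW theorem, the
Hopf structure and the standard resolution of $U(\fg)$, and
elementary properties of~$\ptn$.

\section{Preliminary results}\label{s:prelim}

From now on an $\mathscr F$-basis is fixed, and we write $U$ for
$U(\fg)$ and $B$ for $\widehat U(\fg)$. The multi-index with $1$ in
the $i$th place and zeros elsewhere is denoted by~$\delta_i$.

\subsection*{Norms and formal exponentials}
It is convenient to use the divided powers
$u_\alpha=e^\alpha/\alpha!$ and the norms
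$$
\Bigl|\sum_\alpha b_\alpha u_\alpha\Bigr|_r
=\sum_\alpha|b_\alpha|\,\frac{r^{w(\alpha)}}{w(\alpha)!}
\qquad(r\ge1).
$$
Since $n!\le n^n\le3^nn!$, we have
\begin{equation}\label{equiv}
\|a\|_r\le|a|_r\le\|a\|_{3r}.
\end{equation}
So the norms $|\cdot|_r$, $r\ge1$, also define the topology of
$U(\fg)_{\mathscr M_1}$.

All exponentials below are formal power series in central variables
with coefficients in~$U$. We will use the identity
\begin{equation}\label{Ad}
\exp(ty)\,a\,\exp(-ty)=\exp(t\ad y)(a)\qquad(y\in\fg,\ a\in U),
\end{equation}
which holds because $\ad y$ is the difference of the commuting
operators of left and right multiplication by~$y$.

\subsection*{Reduction to the Koszul complex}
For a right $\fg$-module $M$, the Koszul complex $K(\fg,M)$ has terms
$M\otimes\bigwedge^n\fg$, $n\ge0$, and differential
\begin{multline}\label{koszul}
d(v\otimes x_1\wedge\dots\wedge x_n)=
\sum_i(-1)^{i-1}\,v\cdot x_i\otimes
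x_1\wedge\dots\widehat{x}_i\dots\wedge x_n\\
+\sum_{i<l}(-1)^{i+l}\,v\otimes[x_i,x_l]\wedge
x_1\wedge\dots\widehat{x}_i\dots\widehat{x}_l\dots\wedge x_n .
\end{multline}
Let $\fg$ act on $B$ by right multiplication, and let
$\varepsilon\colon B\to\CC$ be the character that vanishes on~$\fg$.
The next statement is a case of Pirkovskii's version \cite{Pi06} of
the Cartan--Eilenberg inverse process.

\begin{pr}\label{reduction}
If the augmented complex
$0\leftarrow\CC\xleftarrow{\varepsilon}K(\fg,B)$ is admissible, then
$U\to B$ is a homological epimorphism.
\end{pr}

\begin{proof}
Let $\fg$ act on $U\otimes U$ and on $B\ptn B$ by
$$
(a\otimes b)\cdot x=ax\otimes b-a\otimes xb .
$$
The complex $K(\fg,U\otimes U)$, augmented by the multiplication map,
is the standard resolution of $U$ by free bimodules; see
\cite[Chap.~XIII]{CE}. As $U$ has countable dimension,
$U\ptn U=U\otimes U$ carries the strongest locally convex topology,
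so this resolution is admissible. For it, \eqref{defhe} is the
complex
\begin{equation}\label{bimod}
0\leftarrow B\xleftarrow{\ \mu\ }K(\fg,B\ptn B),
\qquad \mu(a\otimes b)=ab .
\end{equation}

Since $B\ptn B$ and $B^{\mathrm{op}}$ are Arens-Michael algebras, the
comultiplication and the antipode of $U$ extend to continuous maps
$\Delta\colon B\to B\ptn B$ and $S\colon B\to B$. Define continuous
operators on $B\ptn B$ by
$$
\Phi(a\otimes b)=\Delta(a)(1\otimes b),\qquad
\Psi(a\otimes b)=\bigl((1\otimes S)\Delta(a)\bigr)(1\otimes b).
$$
By the Hopf algebra axioms, $\Phi\Psi=\Psi\Phi=1$ and
$(\varepsilon\otimes1)\Phi=\mu$ on $U\otimes U$, and hence everywhere
by density. From $\Delta(x)=x\otimes1+1\otimes x$ we get
$$
\Phi\bigl((a\otimes b)\cdot x\bigr)=\Phi(a\otimes b)\,(x\otimes1)
\qquad(x\in\fg).
$$
Thus $\Phi$ identifies \eqref{bimod} with the result of applying
$(-)\ptn B$ to $0\leftarrow\CC\leftarrow K(\fg,B)$. This operation
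preserves contracting homotopies.
\end{proof}

\section{Growth of submultiplicative prenorms}\label{s:growth}

All the analysis needed for Theorem~\ref{main1} is contained in the
following comparison.

\begin{thm}\label{compare}
\emph{(A)} For every submultiplicative prenorm $p$ on $U$ there are
$C>0$ and $r\ge1$ such that $p(a)\le C|a|_r$ for all $a\in U$.

\emph{(B)} For every $r\ge1$ there is a submultiplicative prenorm $p$
on $U$ such that $|a|_r\le p(a)$ for all $a\in U$.
\end{thm}

Each part needs one lemma.

\begin{lm}\label{factor}
For every $x\in\fg_j$ there are $y_1,\dots,y_N\in\fg$ such that
\begin{equation}\label{product}
\exp(t^jx)=\exp(ty_1)\cdots\exp(ty_N)\qquad\text{in }U[[t]].
\end{equation}
\end{lm}

\begin{proof}
The finite products of series $\exp(ty)$, $y\in\fg$, form a subgroup
$H$ of the multiplicative group $1+tU[[t]]$. We write $O(t^n)$ for an
element of $t^nU[[t]]$.

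(1) We claim that for each $v\in\fg_n$ the group $H$ contains an
element of the form $1+t^nv+O(t^{n+1})$. For $n=1$ take $\exp(tv)$.
Let $n>1$. The coefficients of $t^n$ add when such elements are
multiplied, so we may assume that $v=[y,z]$ with $y\in\fg$ and
$z\in\fg_{n-1}$. Put $f=\exp(ty)$ and choose, by induction,
$h=1+t^{n-1}z+O(t^n)$ in~$H$. Then
$$
fhf^{-1}h^{-1}=1+[f-1,\,h-1]\,f^{-1}h^{-1}=1+t^n[y,z]+O(t^{n+1}).
$$

(2) Let $R$ be the set of all $g\in1+tU[[t]]$ whose logarithmic
derivative $g'g^{-1}$ lies in
$$
\fr=\fg_1+t\fg_2+\dots+t^{k-1}\fg_k .
$$
Clearly $\exp(t^jx)\in R$, so it suffices to prove that $R\subset H$.
By \eqref{Ad}, the logarithmic derivative of $\exp(ty)\,g$ is
$y+\exp(t\ad y)(g'g^{-1})$. Since $t\ad y$ maps $\fr$ into itself, it
follows that $HR\subset R$.

We show, by descending induction on $n=k+1,\dots,1$, that each
$g\in R$ of the form $1+t^nv+O(t^{n+1})$, $v\in U$, belongs to~$H$.
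For such $g$,
$$
g'g^{-1}=nt^{n-1}v+O(t^n)\in\fr .
$$
If $n=k+1$, this forces $g'=0$, that is, $g=1$. If $n\le k$, it gives
$v\in\fg_n$, and (1) provides $h\in H$ with $h^{-1}g=1+O(t^{n+1})$.
As $h^{-1}g\in R$, the induction hypothesis yields $h^{-1}g\in H$,
and so $g\in H$. The case $n=1$ says that $R\subset H$.
\end{proof}

\begin{lm}\label{left}
Let $r\ge1$. There are constants $C_1,\dots,C_m$ such that
\begin{equation}\label{leftest}
|e_iu_\alpha|_r\le C_i\,\frac{r^{w(\alpha)}}{(w(\alpha)+w_i-1)!}
\qquad(\alpha\in\Z_+^m,\ 1\le i\le m).
\end{equation}
\end{lm}

\begin{proof}
Put $E=\exp(t_1e_1)\cdots\exp(t_me_m)=\sum_\alpha t^\alpha u_\alpha$
and fix~$i$. By \eqref{Ad},
$$
\frac{\partial E}{\partial t_i}
=\bigl(\exp(t_1\ad e_1)\cdots\exp(t_{i-1}\ad e_{i-1})(e_i)\bigr)E
=\Bigl(e_i+\sum_{\beta,l}c_{\beta l}\,t^\beta e_l\Bigr)E
$$
for some $c_{\beta l}\in\CC$. The coefficient of $t^\beta$ in the
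factor before $E$ lies in $\fg_{w_i+w(\beta)}$. Hence the sum runs
over the finitely many pairs $(\beta,l)$ with
\begin{equation}\label{pairs}
\beta\ne0,\qquad w_l\ge w_i+w(\beta).
\end{equation}
In particular, $l>i$. Comparing the coefficients of $t^\alpha$, we
obtain
\begin{equation}\label{recursion}
e_iu_\alpha=(\alpha_i+1)\,u_{\alpha+\delta_i}
-\sum_{\beta,l}c_{\beta l}\,e_lu_{\alpha-\beta},
\end{equation}
where the terms with $\alpha-\beta\notin\Z_+^m$ are omitted.

We now use descending induction on $i$; for $i=m$ the sum is empty.
Put $n=w(\alpha)$. Since $\alpha_i+1\le n+w_i$,
$$
|(\alpha_i+1)\,u_{\alpha+\delta_i}|_r
\le(n+w_i)\,\frac{r^{n+w_i}}{(n+w_i)!}
=r^{w_i}\,\frac{r^n}{(n+w_i-1)!}.
$$
By the induction hypothesis, \eqref{pairs} and $r\ge1$,
$$
|e_lu_{\alpha-\beta}|_r
\le C_l\,\frac{r^{n-w(\beta)}}{(n-w(\beta)+w_l-1)!}
\le C_l\,\frac{r^n}{(n+w_i-1)!}.
$$
So \eqref{leftest} holds with
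$C_i=r^{w_i}+\sum_{\beta,l}|c_{\beta l}|\,C_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compare}]
(A) Let $x\in\fg_j$ and $n\ge1$. The coefficient of $t^{jn}$ in
\eqref{product} is
$$
\frac{x^n}{n!}=\sum_{\nu_1+\dots+\nu_N=jn}
\frac{y_1^{\nu_1}\cdots y_N^{\nu_N}}{\nu_1!\cdots\nu_N!}.
$$
By submultiplicativity and the multinomial formula,
\begin{equation}\label{powers}
p\Bigl(\frac{x^n}{n!}\Bigr)\le\frac{\rho^{\,jn}}{(jn)!}
\qquad\text{whenever }\rho\ge p(y_1)+\dots+p(y_N).
\end{equation}
Choose $\rho\ge1$ that serves for each $x=e_i$ with $j=w_i$. For
$\alpha\ne0$ we then have
$$
p(u_\alpha)\le\frac{\rho^{w(\alpha)}}
{(w_1\alpha_1)!\cdots(w_m\alpha_m)!}
\le\frac{(m\rho)^{w(\alpha)}}{w(\alpha)!}=|u_\alpha|_{m\rho},
$$
where we used the multinomial formula once more. Therefore
$p(a)\le\max\{1,p(1)\}\,|a|_{m\rho}$ for all $a\in U$.

(B) Since $w_i\ge1$, Lemma~\ref{left} gives
$|e_iu_\alpha|_r\le C_i|u_\alpha|_r$. As $|\cdot|_r$ is a weighted
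$\ell^1$-norm, left multiplication by $e_i$ is a bounded operator on
$(U,|\cdot|_r)$. The $e_i$ generate $U$, so left multiplication by
any $a\in U$ is bounded; let $p(a)$ be its operator norm. Then $p$ is
submultiplicative, and $|a|_r=|a\cdot1|_r\le p(a)$ because $|1|_r=1$.
\end{proof}

\begin{exm}
In the Heisenberg algebra, with $[e_1,e_2]=e_3$ and weights $1,1,2$,
the identities \eqref{product} and \eqref{recursion} include
\begin{gather*}
\exp(t^2e_3)=\exp(te_1)\exp(te_2)\exp(-te_1)\exp(-te_2),\\
e_2\,u_{(a,b,c)}=(b+1)\,u_{(a,b+1,c)}-e_3\,u_{(a-1,b,c)}.
\end{gather*}
\end{exm}

\section{Proofs of the main results and an application}
\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Theorem~\ref{compare} and \eqref{equiv}, the submultiplicative
prenorms and the norms $\|\cdot\|_r$ define the same topology on~$U$.
The completion for the first family is the Arens-Michael envelope
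$\widehat U(\fg)$. The completion for the second is
$U(\fg)_{\mathscr M_1}$, because this space is complete and the
finite sums are dense in it. So the identity map of $U$ extends to a
topological isomorphism
$\widehat U(\fg)\cong U(\fg)_{\mathscr M_1}$, and all the assertions
follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $K$ denote the augmented complex
$0\leftarrow\CC\leftarrow K(\fg,B)$, with $\CC$ in degree~$-1$. By
Proposition~\ref{reduction}, it suffices to contract $K$ by
continuous linear maps. We argue by induction on $m=\dim\fg$. For
$m=0$ the complex is $0\leftarrow\CC\xleftarrow{1}\CC\leftarrow0$.

Let $m\ge1$. The element $z=e_m$ has weight $k$ and is therefore
central. Put $\bar\fg=\fg/\CC z$, let $\bar K$ be the corresponding
augmented complex, and let $Q\colon K\to\bar K$ be the chain map
induced by $\fg\to\bar\fg$. The images of $e_1,\dots,e_{m-1}$ form an
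$\mathscr F$-basis of $\bar\fg$ with the same weights. By
Theorem~\ref{main1}, the homomorphism $B\to\widehat U(\bar\fg)$
simply deletes the terms with $\alpha_m>0$ from a series. Thus it has
a continuous linear right inverse, and so does~$Q$.

(1) \emph{Division by $z$.} Put $De^\alpha=e^{\alpha-\delta_m}$ if
$\alpha_m>0$, and $De^\alpha=0$ otherwise. In the first case, with
$n=w(\alpha)$ and $r\ge1$,
$$
|De^\alpha|_r\le\frac{\alpha!\,r^n}{(n-k)!}
=k!\binom nk\frac{\alpha!\,r^n}{n!}\le k!\,|e^\alpha|_{2r}.
$$
By Theorem~\ref{main1}, $D$ extends to a continuous operator on~$B$.
We have $D(az)=a$ for all $a\in B$, and $a=(Da)z$ for all $a$ in the
kernel of $B\to\widehat U(\bar\fg)$. Hence this kernel is~$Bz$.

(2) \emph{A homotopy on $\Ker Q$.} Define continuous operators on $K$
by
$$
Z(a\otimes\omega)=az\otimes\omega,\quad
\theta(a\otimes\omega)=a\otimes z\wedge\omega,\quad
s(a\otimes\omega)=Da\otimes z\wedge\omega,
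$$
and let all three vanish in degree~$-1$. The kernel of
$\bigwedge\fg\to\bigwedge\bar\fg$ is $z\wedge\bigwedge\fg$, so (1)
gives $\Ker Q=Z(K)+\theta(K)$. Since $z$ is central, \eqref{koszul}
yields Cartan's formula $d\theta+\theta d=Z$, which implies $dZ=Zd$.
Also $sZ=\theta$ and $s\theta=0$. Therefore
$$
(ds+sd)Z=d\theta+\theta d=Z,\qquad
(ds+sd)\theta=s(Z-\theta d)=\theta .
$$
In other words, the chain map $P=1-ds-sd$ vanishes on $\Ker Q$.

(3) \emph{The induction step.} Since $Q$ has a continuous linear
right inverse, $P=\bar PQ$ for a continuous chain map
$\bar P\colon\bar K\to K$. By the induction hypothesis, $\bar K$ has
a continuous contracting homotopy~$\bar s$. Then
$$
d(\bar P\bar sQ)+(\bar P\bar sQ)d=\bar PQ=1-ds-sd,
$$
so $s+\bar P\bar sQ$ is a continuous contracting homotopy of~$K$.
\end{proof}

We finish with the decay estimate that is deduced from
Theorem~\ref{main1} in \cite[\S\,4]{Ar20}. Here it needs only
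Lemma~\ref{factor}, which also supplies a constant.

\begin{co}
Let $\lambda$ be a Lie algebra homomorphism from $\fg$ to a Banach
algebra. If $x\in\fg_j$ and $y_1,\dots,y_N$ are as in
Lemma~\ref{factor}, then
$$
\|\lambda(x)^n\|^{1/n}\le
\frac{\bigl(\|\lambda(y_1)\|+\dots+\|\lambda(y_N)\|\bigr)^j}{n^{j-1}}
\qquad(n\ge1).
$$
\end{co}

\begin{proof}
Extend $\lambda$ to $U$ and apply \eqref{powers} to
$p(a)=\|\lambda(a)\|$. It remains to note that $(jn)!/n!$ is a
product of $(j-1)n$ factors, each greater than~$n$.
\end{proof}

\end{document}
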